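\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{ithe}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[lemm]{Question}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wed}{\mathord{\wedge}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\title{Prescribing the Lyapunov spectrum of a linear cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

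\begin{document}

\begin{abstract}
Bochi and Bonatti described the Lyapunov spectra of the perturbations of a linear cocycle along a long periodic orbit. We extend the description to every non-atomic ergodic measure, and we show that any monotone path of admissible spectra can be prescribed. This answers two of their questions. We also find the optimal order, $\eps^{-1}\log\eps^{-1}$, of the time scale at which domination must fail for perturbations of size $\eps$ to suffice. Among the applications, simple spectrum is $C^0$-dense over any non-atomic ergodic measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perturbing a Cocycle in the Absence of Domination}

Let $T$ be a homeomorphism of a compact metric space $X$, let $\mu$ be an ergodic probability measure, and let $A$ be a continuous linear cocycle over $T$ on a euclidean bundle $E$ of rank $d\ge2$. The sum of the Lyapunov exponents along a bundle of a dominated splitting depends continuously on $A$. Where domination fails, Ma\~n\'e \cite{M} saw that small perturbations can mix exponents.

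For long periodic orbits this phenomenon is well understood. Bonatti, Gourmelon and Vivier \cite{BGV} made all exponents equal in the absence of domination. Bochi and Bonatti \cite[Theorems 4.1 and 4.12]{BB} obtained every spectrum that is majorized by the given one and compatible with the finest $L$-dominated splitting, where $L$ is large in terms of the size of the perturbation.

Less is known for non-atomic measures. Bochi and Viana \cite{BV} showed that if there is no dominated splitting of index $k$, then the sum of the $k$ largest exponents can be made to drop by almost half of the $k$-th gap. Yemini \cite{Y} showed that this gap can be made arbitrarily small. These are one-sided estimates, and they do not prescribe the new spectrum. One is left with the following problems.

\begin{ques}\label{q.main}
\begin{enumerate}
\item Does the theorem of Bochi and Bonatti hold for general ergodic measures \cite[Question 4.10]{BB}?
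\item Can one prescribe the whole monotone path followed by the spectrum \cite[Question 4.13]{BB}?
\item How large does $L$ have to be?
\end{enumerate}
\end{ques}

The proof in \cite{BB} gives no estimate of $L$; it nests a number of choices of constants that grows as the perturbation shrinks. We answer all three questions.

\subsubsection{The Lyapunov Graph}
Let $\lambda_1\ge\dots\ge\lambda_d$ be the exponents of $A$ with respect to $\mu$. The \emph{Lyapunov graph} $\bs(A)$ is given by $\bs_k(A)=\lambda_1+\dots+\lambda_k$, $0\le k\le d$. It belongs to the set $\cS_d$ of concave sequences $(\tau_0,\dots,\tau_d)$ with $\tau_0=0$, which we order coordinatewise. (In \cite{BB} the exponents are listed increasingly, so the graphs there are convex and mixing raises them.)

The cocycle is \emph{bounded by $K$} if $\|A(x)^{\pm1}\|\le K$ for all $x$. A cocycle $B$ is an \emph{$\eps$-perturbation} of $A$ if $\sup_x\|A(x)^{-1}B(x)-\Id\|<\eps$. An invariant splitting $U\oplus F$ is \emph{$L$-dominated of index $k$} if $\dim U=k$ and
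$$
\|A^L(x)|_F\|<\tfrac12\,\m(A^L(x)|_U)\quad\text{at every point,}
$$
where $\m(M)=\|M^{-1}\|^{-1}$. Let $I_L$ be the set of $k\in\{1,\dots,d-1\}$ for which $A$ has no such splitting over $\supp\mu$. For $I\subset\{1,\dots,d-1\}$, put
$$
\cG(A,I)=\big\{\tau\in\cS_d:\ \tau\le\bs(A),\ \ \tau_k=\bs_k(A)\text{ for all }k\notin I\big\}.
$$

\subsubsection{Prescribing the Graph}
The main result is the following.

\begin{ithe}\label{t.main}
For every $d\ge2$ there is $C_d$ with the following property. Let $A$ be bounded by $K\ge2$, let $0<\eps\le1/2$, and let $L$ be a power of $2$ with
$$
L\ge C_d\,\eps^{-1}\log(K/\eps).
$$
\begin{enumerate}
\item[(a)] If $\mu$ is non-atomic, there is a continuous family $(A_\tau)_{\tau\in\cG(A,I_L)}$ of $\eps$-perturbations of $A$ such that $A_{\bs(A)}=A$ and $\bs(A_\tau)=\tau$ for all $\tau$.
\item[(b)] Suppose that $\mu$ is carried by a periodic orbit of period at least $L$. For every continuous non-increasing path $\tau:[0,1]\to\cG(A,I_L)$ with $\tau(0)=\bs(A)$, there is a continuous path $(A_t)_{t\in[-1,1]}$ of $\eps$-perturbations of $A$ such that $A_{-1}=A$ and $\bs(A_t)=\tau(\max(t,0))$ for all $t$.
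\end{enumerate}
\end{ithe}

The initial waiting time in (b) is unavoidable, since a pair of non-real eigenvalues must become real before its moduli can separate.

\subsubsection{Optimality}
The bound on $L$ cannot be improved, even if one only wants to reach a single graph.

\begin{ithe}\label{t.sharp}
There is $c>0$ such that for every $d\ge2$ and every small $\eps$ there are cocycles $A$ bounded by $2$, over periodic orbits of arbitrarily large period and also over non-atomic measures, such that:
\begin{itemize}
\item $I_L=\{1,\dots,d-1\}$ for every $L\le c\,\eps^{-1}\log\eps^{-1}$;
\item $\bs_1(A)=\bs_d(A)>1/2$, and $\bs_1(B)\ge\bs_1(A)-4\eps$ for every $\eps$-perturbation $B$.
\end{itemize}
In particular, the affine graph in $\cG(A,I_L)$ is not attained.
\end{ithe}

\begin{rema}
In \cite{BB} perturbations are measured by $\|B-A\|$. For that norm, Theorem~\ref{t.main} gives the threshold $C_d(K/\eps)\log(K/\eps)$, with a new $C_d$. Multiplying the examples of Theorem~\ref{t.sharp} by $K/2$ shows that this order is optimal in both $K$ and $\eps$.
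\end{rema}

\subsubsection{The Set of All Nearby Spectra}
For non-atomic measures we also have a result that does not involve domination. Let $\Sigma_\eps(A)$ be the set of Lyapunov graphs of the continuous $\eps$-perturbations of $A$.

\begin{ithe}\label{t.convex}
Let $\mu$ be non-atomic and $0<\eps\le1/2$. Then $\Sigma_\eps(A)$ is convex and open in $\cS_d$, and it contains the graph of every measurable $\eps$-perturbation of $A$. For every compact $P\subset\Sigma_\eps(A)$ containing $\bs(A)$ there is a continuous family $(A_\tau)_{\tau\in P}$ of $\eps$-perturbations with $A_{\bs(A)}=A$ and $\bs(A_\tau)=\tau$.
\end{ithe}

\subsection{Consequences}

Let $I_\infty$ be the set of $k\in\{1,\dots,d-1\}$ such that $A$ has no dominated splitting of index $k$ over $\supp\mu$.

\begin{coro}
If $\mu$ is non-atomic then $\bigcap_{\eps>0}\Sigma_\eps(A)=\cG(A,I_\infty)$.
\end{coro}

Indeed, one inclusion is Theorem~\ref{t.main}(a). The other holds because each $\bs_k$ is upper semicontinuous, and is continuous at $A$ when $k\notin I_\infty$.

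Strictly concave graphs are dense in $\cS_d$, so the openness in Theorem~\ref{t.convex} gives:

\begin{coro}
If $\mu$ is non-atomic then the cocycles with $d$ distinct Lyapunov exponents are dense among continuous cocycles.
\end{coro}

For bounded measurable cocycles this is due to Arnold and Cong \cite{AC}, and for continuous $\mathrm{SL}(2,\R)$-cocycles to Avila \cite{A}. We do not know of an earlier proof for continuous cocycles with $d\ge3$ over a general base.

\subsection{Other Comments and Organization of the Paper}

Through the lemma of Franks and its isotopic version \cite{G}, Theorem~\ref{t.main}(b) applies to periodic orbits of diffeomorphisms in the same way as the results of \cite{BB}. Conservative and symplectic perturbations of periodic orbits are studied in \cite{BCF}. A complementary problem, where the diffeomorphism is fixed and the measure varies, is treated in \cite{DGWY}.

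Part (b) is weaker than part (a) in one respect, which we have not been able to remove.

\begin{ques}
In the periodic case, is there a continuous family parametrized by all of $\cG(A,I_L)$ and joined to $A$ by a path of constant spectrum?
\end{ques}

Section~\ref{s.def} fixes notation. Section~\ref{s.win} converts non-dominance into the existence of short orbit segments, called windows, which serve both parts of Theorem~\ref{t.main}. Section~\ref{s.per} proves part (b). Section~\ref{s.erg} proves part (a) and Theorem~\ref{t.convex}. Section~\ref{s.sharp} proves Theorem~\ref{t.sharp}.

\section{Definitions and Notations}\label{s.def}

The letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. We assume $K\ge2$. We write $[k]=\{1,\dots,k\}$, and $|\cdot|$ is the maximum norm on graphs.

The cocycle $A$ is fixed throughout. The distance between two linear maps $B,B':E(x)\to E(Tx)$ is $\|A(x)^{-1}(B-B')\|$, and the distance between cocycles is the supremum of this over $x$. All our perturbations stay within $1/2$ of $A$, and hence are bounded by $2K$. To \emph{insert} $R$ at $x$ means to replace the current map $B(x)$ by $B(x)R$.

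\subsection{Singular Values}

For a linear isomorphism $M$ with singular values $s_1\ge\dots\ge s_d$, define $\g(M)\in\cS_d$ by $\g_k(M)=\log\|\wed^kM\|=\log(s_1\cdots s_k)$. Then $\g(M'M)\le\g(M')+\g(M)$ and
$$
\g_{k-1}(M)+\g_{k+1}(M)-2\g_k(M)=\log(s_{k+1}/s_k).
$$
By Kingman's theorem, $\g(B^n(x))/n\to\bs(B)$ almost everywhere and in $L^1$, for every bounded measurable cocycle $B$.

\subsection{Flags and Diagonal Perturbations}

Let $B_0,B_1,\dots$ be composable isomorphisms. Take a flag $V_1\subset\dots\subset V_d$ in the first space and transport it by the $B_t$. In orthonormal bases adapted to these flags, each $B_t$ is upper triangular. Let $b_j(t)$ be the logarithm of the modulus of its $j$-th diagonal entry, and let $b_S=\sum_{j\in S}b_j$. A \emph{diagonal perturbation} inserts matrices that are diagonal in these bases. It preserves the flags and adds arbitrary numbers to the $b_j(t)$, at a cost comparable to the size of these numbers when they are small.

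\begin{lemm}\label{l.tri}
Let $B_0,\dots,B_{N-1}$ be bounded by $2K$, with product $M$. For every $k$-element set $S\subset[d]$,
$$
\sum_t b_S(t)\le\g_k(M)\le C\log(KN)+\max\sum_t b_{S_t}(t),
$$
where the maximum is over the sequences of $k$-element sets $S_t$ that change at most $2^d$ times.
\end{lemm}

\begin{proof}
In the lexicographic basis $\wed^kB_t$ is triangular, with diagonal entries $\pm e^{b_S(t)}$. This gives the first inequality. An entry of $\wed^kM$ is a sum of at most $(N+2)^{2^d}$ products, indexed by monotone sequences of sets. Each product has fewer than $2^d$ off-diagonal factors, and each of these is at most $(2K)^{2d}$ times any diagonal entry in modulus.
\end{proof}

\subsection{Minors}

Let $\Delta_j(O)$ be the upper left $j\times j$ minor of a matrix $O$.

\begin{lemm}\label{l.minor}
Given a compact set $\mathcal K\subset\mathrm{GL}(d,\R)$ and $\eta>0$, there is $\kappa>0$ such that for each $O\in\mathcal K$:
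\begin{enumerate}
\item[(a)] there is $R$ with $\|R-\Id\|<\eta$ and $|\Delta_j(OR)|\ge\kappa$ for all $j$;
\item[(b)] if $\Delta_k(O)=0$, there is $R$ with $\|R-\Id\|<\eta$, $\Delta_k(OR)=0$, and $|\Delta_j(OR)|\ge\kappa$ for all $j\ne k$.
\end{enumerate}
\end{lemm}

\begin{proof}
A matrix $OR$ that works for $O$ also works for all nearby $O$. By compactness it suffices to show that the matrices whose relevant minors are non-zero are dense, in all matrices for (a) and in $\{\Delta_k=0\}$ for (b). The first claim is clear.

For (b), let $v\in\R^k$ be a non-zero vector in the kernel of the $k\times k$ corner of $O$. After a small change of the first $k$ columns we may assume $v_k\ne0$. Right multiplication by a unipotent upper triangular matrix preserves every $\Delta_j$, so we may assume $v=e_k$. The matrices whose corner kills $e_k$ form a linear space, which contains the matrix of the transposition $(k,k+1)$. Hence no $\Delta_j$ with $j\ne k$ vanishes identically on it.
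\end{proof}

\section{Converting Non-dominance into Windows}\label{s.win}

Let $\eta>0$ be small, and let $H=C_1\log(K/\eta)$, where $C_1\ge3$ is a constant depending only on $d$ that will be fixed in Section~\ref{s.per}. Given an integer $h$, we call $x\in X$ a \emph{$k$-window} if for \emph{every} flag in $E(x)$, transported by $A$, there are an interval $J\subset[0,2h)$ and indices $p\le k<q$ such that
\begin{equation}\label{e.window}
\sum_{t\in J}\big(b_q(t)-b_p(t)+\eta\big)>H.
\end{equation}
Since the space of flags is compact, the $k$-windows form an open set. The condition involves only the maps $A(T^tx)$ with $0\le t<2h$, so it survives any perturbation made elsewhere.

\begin{prop}\label{p.window}
There is $C_2=C_2(d,C_1)$ such that if $h\ge C_2\eta^{-1}\log(K/\eta)$, then every compact invariant set $\Lambda$ without an $h$-dominated splitting of index $k$ contains a $k$-window.
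\end{prop}

The proof checks the hypotheses of the avalanche principle \cite{DK} and then uses cones. It is a finite-time relative of the criterion of \cite{BG}.

\begin{proof}
Suppose that $\Lambda$ contains no $k$-window. Fix $x\in\Lambda$ and a flag for which \eqref{e.window} always fails. Let $M=A^h(x)$ and $M'=A^h(T^hx)$.

If $\#S=k$, then $b_S-b_{[k]}$ is a sum of at most $d$ terms $b_q-b_p$ with $p\le k<q$. So its sum over any interval is at most $dH$. If $\#S=k+1$ and $\#S'=k-1$, then $b_S+b_{S'}-2b_{[k]}$ is a sum of at least one and at most $2d$ such terms. So its sum over $J$ is at most $2dH-\eta\#J$. By Lemma~\ref{l.tri}, with $\Gamma=C(H+\log(Kh))$,
\begin{equation}\label{e.AP}
\g_k(M'M)\ge\g_k(M')+\g_k(M)-2\Gamma,\qquad
\frac{s_{k+1}(M)}{s_k(M)}\le\kappa:=e^{\Gamma-\eta h}.
\end{equation}
This holds for all $x\in\Lambda$. Put $\alpha=e^{-2\Gamma}/2$. If $C_2$ is large then $\eta h\ge5\Gamma+6$, and so $\kappa\le\alpha^2/100$.

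For $y\in\Lambda$, let $u(y)$ be the image under $A^h(T^{-h}y)$ of the span of its $k$ most expanded singular directions. Let $f(y)$ be the span of the $d-k$ least expanded singular directions of $A^h(y)$. Each $\wed^kA^h$ has rank one up to a relative error $\kappa$. Therefore \eqref{e.AP} gives $\sin\angle(u(y),f(y))\ge e^{-2\Gamma}-2\kappa\ge\alpha$.

Let $\cC^u(y)$ be the cone of vectors $v$ with $\dist(v,u(y))\le\alpha\|v\|/4$, and define $\cC^f(y)$ likewise. A unit vector $v\in\cC^u(y)$ is at distance at least $\alpha/2$ from $f(y)$. Writing $s_j$ for the singular values of $A^h(y)$, we get
$$
\|A^h(y)v\|\ge\alpha s_k/2,\qquad \dist\big(A^h(y)v,u(T^hy)\big)\le s_{k+1}.
$$
So $A^h(y)$ maps $\cC^u(y)$ into $\cC^u(T^hy)$. Symmetrically, its inverse maps $\cC^f(T^hy)$ into $\cC^f(y)$, and multiplies the norms of these vectors by at least $\alpha/(2s_{k+1})$.

By compactness of the Grassmannians, there are a $k$-plane $U$ and a $(d-k)$-plane $F$ at $y$ all of whose iterates under $A^h$ lie in $\cC^u$ and $\cC^f$ respectively. Along the whole orbit, $\|A^h|_F\|/\m(A^h|_U)\le4\kappa/\alpha^2<1/2$. A dominated splitting of given index along an orbit is unique, and a uniformly dominated one is continuous \cite[Appendix B.1]{BDV}. So these planes form an $A$-invariant $h$-dominated splitting over $\Lambda$.
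\end{proof}

In a window one can exchange directions, by the method of \cite{M,BV}.

\begin{lemm}\label{l.exchange}
Let $x$ be a $k$-window, $U\subset E(x)$ a $k$-plane, and $F\subset E(T^{2h+1}x)$ a $(d-k)$-plane. There are maps within $C\eta$ of $A(x),\dots,A(T^{2h}x)$ whose product $W$ satisfies $WU\cap F\ne\{0\}$.
\end{lemm}

\begin{proof}
Take a flag with $V_k=U$, and let $J=[t_1,t_2)$, $p$, $q$ be given by \eqref{e.window}. Add $\eta j$ to $b_j(t)$ for all $j$ and all $t\in J$. Let $U_t$ and $F_t$ be the transports of $U$ and $F$ by the new maps, and let $M$ be their product along $J$. The norm of the map induced by $M$ modulo $U_{t_1}$ is at least $e^H\m(M|_{U_{t_1}})$.

If $\sin\angle(U_{t_1},F_{t_1})\le\eta$, insert at time $t_1$ a map $\eta$-close to $\Id$ that sends a non-zero vector of $U_{t_1}$ into $F_{t_1}$. Otherwise there are unit vectors $u\in U_{t_1}$ and $v\in F_{t_1}$ with $\|Mv\|\ge\eta e^H\|Mu\|$. Insert at time $t_1$ a map $\eta$-close to $\Id$ that sends $u$ to $u+\eta v$. Since $e^H\ge2\eta^{-3}$, the angle between $M(u+\eta v)$ and $F_{t_2}$ has sine at most $\eta$. A second insertion, at time $t_2$, finishes the proof.
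\end{proof}

In the proof of Theorem~\ref{t.main} we take $\eta=\eps/C_0$, with $C_0=C_0(d)$ large, and we let $h$ be the largest power of $2$ with $4dh\le L$. An $h$-dominated splitting is $L$-dominated. So if $C_d$ is large, \emph{$\supp\mu$ contains a $k$-window for each $k\in I_L$}.

\section{Mixing Exponents along a Periodic Orbit}\label{s.per}

In this section $X$ is a single orbit of period $n$. Perturbations along an orbit extend to the ambient space by means of bump functions.

As in \cite{BB}, we move one vertex of the graph at a time. The difficulty is that one move could destroy the non-dominance needed for the next. We avoid it by making all moves at a fixed set of at most $2d$ points. There, non-dominance is measured by a quantity that increases as the graph goes down, and the costs of the moves decay geometrically.

\subsection{Mixing Two Exponents}

Let $Z\subset X$ consist of $r$ points, called \emph{sites}, with $2\le r\le2d$. They cut the orbit into $r$ arcs. Let $M_1,\dots,M_r$ be the products of a cocycle $B$ along these arcs, in cyclic order. The \emph{margin} of $B$ at the index $k$ is
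$$
m_k(B)=\sum_{i=1}^r\g_k(M_i)-n\bs_k(B).
$$

\begin{prop}\label{p.move}
Suppose that the return map of $B$ has real eigenvalues $\nu_1,\dots,\nu_d$, with $|\nu_j|\ge e^2|\nu_{j+1}|$ for all $j$, and that $m=m_k(B)\ge C$. Then there is a path starting at $B$, obtained by inserting at the sites maps within $Ce^{-cm}$ of $\Id$, along which the eigenvalues are
$$
\nu_1,\ \dots,\ e^{-u}\nu_k,\ e^{u}\nu_{k+1},\ \dots,\ \nu_d ,
$$
where $u$ increases weakly from $0$ to $1$.
\end{prop}

The constants do not depend on the norms of the $M_i$. The first three steps of the proof keep the eigenvalues fixed. The first is a form of Ma\~n\'e's argument, and the third plays the role of \cite[Lemma 3.7]{BB}.

\begin{proof}
Let $E_j$ be the eigenline of $\nu_j$, and let $E_S=\bigoplus_{j\in S}E_j$. Put $U=E_{[k]}$ and $F=E_{[d]\smallsetminus[k]}$.

\smallskip\noindent\emph{Step 1: A small angle between $U$ and $F$.}
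Let $\beta$ be the minimum of $\sin\angle(U,F)$ over the sites, and let $\rho$ be the maximum of $1$ and the numbers $\|M_i|_F\|/\m(M_i|_U)$. Making $U$ and $F$ orthogonal changes norms by factors of at most $C/\beta$. Hence
$$
\g_k(M_i)\le\log|\det M_i|_U|+k\log\rho+C\log(C/\beta).
$$
Summing over $i$ gives $m\le C(1+\log\rho+\log\beta^{-1})$.

Consider the space of families $\psi=(\psi_i)$ of linear maps $U\to F$, one at each site, with the maximum norm. Its dimension $D$ is at most $2d^3$. Define $(\cL\psi)_{i+1}=M_i\psi_i(M_i|_U)^{-1}$, so that $\rho=\max(1,\|\cL\|)$. The spectral radius of $\cL$ is less than $1$, so $|\det(1-\cL)|\le2^D$. Let $\Gamma=\max(1,\|(1-\cL)^{-1}\|)$. Cramer's rule, applied to $(1-\cL)^{-1}$, gives $\|1-\cL\|\le C\Gamma^D$. Therefore
$$
m\le C(1+\log\Gamma+\log\beta^{-1}).
$$

If $\beta\le\Gamma^{-1/4}$, then $\beta\le Ce^{-cm}$ and we do nothing. Otherwise $\Gamma\ge ce^{cm}$. Choose $\psi$ with $\|\psi\|=\Gamma^{-1/2}$ and $\|(1-\cL)^{-1}\psi\|=\Gamma^{1/2}$. Extend each $\psi_i$ by zero on $F$; the extension has norm at most $\Gamma^{-1/4}$. Insert $\Id+t\psi_i$, $0\le t\le1$, at the $i$-th site. The bundle $F$ and the eigenvalues do not change. For $t=1$ the new $U$ is the graph of the solution $\varphi$ of $\varphi=\cL(\varphi+\psi)$, namely $\varphi=(1-\cL)^{-1}\psi-\psi$. As $\|\varphi\|\ge\Gamma^{1/2}-1$, in both cases we obtain a site where
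$$
\sin\angle(U,F)\le Ce^{-cm}.
$$
From now on we work only at this site, with its return map $M$. We keep the same names for the perturbed eigenspaces.

\smallskip\noindent\emph{Step 2: A small angle between two eigenlines.}
For distinct $p,q\notin S$, let $a(p,q|S)$ be the sine of the angle between $E_p$ and $E_q$ in the quotient by $E_S$. Let $v(S)$ be the volume spanned by unit eigenvectors indexed by $S$. Then
$$
a(p,q|S)=\frac{v(S\cup\{p,q\})\,v(S)}{v(S\cup\{p\})\,v(S\cup\{q\})}.
$$
The following product telescopes:
$$
\prod_{p\le k<q}a\big(p,q\,\big|\,[p-1]\cup\{k+1,\dots,q-1\}\big)
=\frac{v([d])}{v([k])\,v([d]\smallsetminus[k])}\le\sin\angle(U,F).
$$
So $a(p,q|S)\le Ce^{-cm}$ for some $S$ and some $p\le k<q$.

\smallskip\noindent\emph{Step 3: Making the indices adjacent.}
Suppose that $q-p\ge2$ and that $a(p,q|S)=\beta^8$ is small. Choose $j$ with $p<j<q$. Put $i=p$ if $j>k$, and $i=q$ otherwise, so that $i$ and $j$ lie on opposite sides of the index $k$. We claim that a path of size at most $\beta$, with constant eigenvalues, makes $a(i,j|S')\le\beta$ for some $S'$.

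We work in the three-dimensional subquotient $E_{S\cup\{p,j,q\}}/E_{S\smallsetminus\{j\}}$. Identify it with the orthogonal complement of the smaller space in the larger one. A map inserted there is extended by the identity on the orthogonal directions, which does not affect the other eigenvalues.

Let $e_p,e_j,e_q$ be unit eigenvectors in the subquotient. For each pair of them, let $a_{\cdot\cdot}$ be the sine of their angle, and let $a^*_{\cdot\cdot}$ be the sine of their angle modulo the third vector. The ratio $a^*_{\cdot\cdot}/a_{\cdot\cdot}$ is the same for the three pairs, since it equals $\|e_p\wedge e_j\wedge e_q\|/(a_{pj}a_{jq}a_{pq})$. One of $a_{pq}$, $a^*_{pq}$ equals $\beta^8$. We may assume $a_{ij},a^*_{ij}>\beta$, for otherwise the claim already holds. Then the common ratio lies in $[\beta,\beta^{-1}]$, so $a_{pq},a_{pq}^*\le\beta^7$. Choose signs so that $\|e_p-e_q\|\le2\beta^7$.

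Take a linear form $w$ with $\|w\|=\beta$, $w(e_j)=0$ and $w(e_i)=\beta a_{ij}$. Insert $\Id+t\,w(\cdot)e_j$, $0\le t\le1$. This changes neither $Me_j$ nor the quotient of $M$ by $e_j$. So the eigenvalues and $a^*_{pq}$ are unchanged. For $t=1$ the other two eigenvectors are
$$
e_l'=e_l+\theta_l\,w(e_l)\,e_j,\qquad\theta_l=\frac{\nu_j}{\nu_l-\nu_j},\qquad l=p,q.
$$
Here $|\theta_p|<0.16$ and $0.88<|\theta_q|<1.16$. Thus $\|e'_l\|\le2$ and
$$
e_p'\wedge e_q'=(\theta_q-\theta_p)\,w(e_i)\,e_i\wedge e_j+O(\beta^7)
$$
has norm at least $\beta^3/2$. The new $a_{pq}$ is at least $\beta^3/8$. So the new common ratio is at most $8\beta^4$, and the new $a^*_{ij}$ is at most $8\beta^4\le\beta$. This proves the claim.

After fewer than $d$ applications of the claim we have $a(k,k+1|S)\le Ce^{-cm}$ for some $S$.

\smallskip\noindent\emph{Step 4: The move.}
On the plane $E_{S\cup\{k,k+1\}}/E_S$, in a suitable orthonormal basis,
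$$
M=\begin{pmatrix}\nu_k&y\\0&\nu_{k+1}\end{pmatrix},\qquad|y|\ge ce^{cm}|\nu_k|.
$$
Inserting $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ keeps the determinant and adds $ty$ to the trace. Take
$$
t=\frac{(e^{-u}-1)\nu_k+(e^u-1)\nu_{k+1}}{y},\qquad0\le u\le1.
$$
Then $|t|\le Ce^{-cm}$, and the eigenvalues are as required.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}(b)}

We may assume $I_L\ne\varnothing$. Choose a $k$-window $x_k$ for each $k\in I_L$. Let $Y$ be the complement of the union of the segments $\{T^tx_k:0\le t<2h\}$. Then $\#Y\ge n/2$.

\smallskip\noindent\emph{Part 1: Making the eigenvalues real.}
This is a quantitative form of a known argument; see \cite[Proposition 4.3 and Remark 4.5]{BB}. Take a maximal chain of invariant subbundles. Each successive quotient is a line, or a plane with non-real eigenvalues. On such a plane, orient the fibers invariantly, and insert the rotation $e^{\theta\mathsf J}$ at every point of $Y$, where $\mathsf J$ is the quarter turn.

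While the eigenvalues remain non-real, the return map at $x$, normalized to have determinant $1$, has the form
$$
\cos\phi\cdot\Id+\sin\phi\cdot G_x\mathsf JG_x^{-1},\qquad\det G_x=1,
$$
where $\phi=\phi(\theta)$ does not depend on $x$. Differentiating its trace gives
$$
\phi'=-\tfrac12\sum_{x\in Y}\tr(G_x\mathsf JG_x^{-1}\mathsf J)=\tfrac12\sum_{x\in Y}\tr(G_xG_x^{*})\ge\#Y .
$$
So the eigenvalues first become real at some $\theta\le2\pi/n\le\eta$, and their moduli are constant until then. We do this for each plane, and extend the insertions as in Step 3 above. The cocycle is unchanged outside $Y$.

\smallskip\noindent\emph{Part 2: Creating the margins.}
There is now an invariant flag whose diagonal carries the eigenvalues in order of non-increasing modulus. Apply \eqref{e.window} to this flag at $x_k$, obtaining an arc $J_k$ disjoint from $Y$ and indices $p_k\le k<q_k$.

Let $\chi$ equal $1$ outside $Y$ and $-(n-\#Y)/\#Y$ on $Y$. It has mean zero and $|\chi|\le1$. Add $s\eta j\chi(x)$ to $b_j(x)$, with $s$ going from $0$ to $1$. The spectrum does not change, and at the end
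$$
\sum_{x\in J_k}\big(b_{q_k}(x)-b_{p_k}(x)\big)>H\quad\text{for all }k\in I_L.
$$
Parts 1 and 2 define $A_t$ for $t\in[-1,0]$.

Put $\omega_j=4j(d-j)$. Let $B_0$ be the diagonal perturbation of $A_0$ that adds $\omega_j/n$ to $b_{[j]}(x)$, for all $j$ and $x$. Then $n\bs(B_0)=n\bs(A)+\omega$. Take as sites the endpoints of the arcs $J_k$. Apply the first inequality of Lemma~\ref{l.tri} with $S=[k]\cup\{q_k\}\smallsetminus\{p_k\}$ on $J_k$, and with $S=[k]$ on the complementary arc. By subadditivity of $\g_k$,
$$
m_k(B_0)\ge H-C\quad\text{for all }k\in I_L.
$$

\smallskip\noindent\emph{Part 3: Following the path approximately.}
Choose $0=t_0<\dots<t_N=1$ so that each $n\tau_j$ varies by at most $1$ on each $[t_{i-1},t_i]$. Define
$$
y_j(t)=n\bs_j(A)+\omega_j-\lfloor n\bs_j(A)-n\tau_j(t)\rfloor .
$$
Each difference $y_j(t_{i-1})-y_j(t_i)$ is $0$ or $1$, and it is $0$ if $j\notin I_L$. During $[t_{i-1},t_i]$, apply Proposition~\ref{p.move} once for each index where the difference is $1$. This gives a path $B_t$ with
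\begin{equation}\label{e.approx}
-1\le n\bs_j(B_t)-\omega_j-n\tau_j(t)\le2\quad\text{for all }j,t.
\end{equation}

We check that the proposition applies at each stage. The second differences of $\omega$ equal $-8$, and $\tau(t)$ is concave. By \eqref{e.approx}, the second differences of $n\bs(B_t)$ are at most $-2$, which is the required separation of eigenvalues. As long as the accumulated insertion at each site is within $1/2$ of $\Id$, the sum $\sum_i\g_k(M_i)$ stays within $C$ of its initial value. Each move at the index $k$ lowers $n\bs_k$ by $1$. So after $l$ such moves the margin $m_k$ is at least $H-C+l$. The sum of the sizes of all moves is thus at most
$$
\sum_{k\in I_L}\sum_{l\ge0}Ce^{-c(H-C+l)}\le Ce^{-cH}.
$$
We now fix $C_1$, depending only on $d$, so that this is at most $\eta$ and the margins are as large as the proposition requires. By induction, all the moves can be made.

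\smallskip\noindent\emph{Part 4: Correction.}
The eigenvalues of $B_t$ are real with distinct moduli, so its ordered invariant flag depends continuously on $t$. Let $A_t$ be the diagonal perturbation of $B_t$ that adds $\tau_j(t)-\bs_j(B_t)$ to $b_{[j]}(x)$, for all $j$ and $x$. By \eqref{e.approx} it has size at most $C/n$. We have $\bs(A_t)=\tau(t)$, and for $t=0$ we recover $A_0$. The whole path stays within $C\eta<\eps$ of $A$. \qed

\section{Non-atomic Measures}\label{s.erg}

In this section $\mu$ is non-atomic. We first find the graphs that can be approached along finite orbit segments, with no compatibility required between segments. We then show that all of them are attained exactly by continuous cocycles.

A \emph{$\rho$-modification} of a cocycle $B$ at $x$ is a finite or infinite sequence of maps $B_t:E(T^tx)\to E(T^{t+1}x)$, $t\ge0$, each at distance at most $\rho$ from $B(T^tx)$. Put
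$$
\err(B,\rho,n,\tau)=\int\inf\Big|\tfrac1n\g(B_{n-1}\cdots B_0)-\tau\Big|\,d\mu(x),
$$
where the infimum is over the $\rho$-modifications at $x$. Finite modifications satisfying strict inequalities can be chosen measurably: use a Borel trivialization of $E$, and take the first suitable element of a countable dense set. For $0<\rho<1/2$, let
$$
\cA_\rho=\{\tau\in\cS_d:\ \err(A,\rho,n,\tau)\to0\text{ as }n\to\infty\}.
$$
This set is closed. It contains $\bs(B)$ for every measurable cocycle $B$ within $\rho$ of $A$.

\subsection{Graphs Attainable on Segments}

\begin{prop}\label{p.attain}
The set $\cA_\rho$ is convex. In the setting of Theorem~\ref{t.main}(a), we have $\cG(A,I_L)\subset\cA_{C\eta}$.
\end{prop}

The drop by half of a gap in the proof below comes from \cite{BV}; the new point is that the other vertices stay in place. The final extremal argument is akin to that of \cite{Y}.

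\begin{proof}
Let $\tau,\tau'\in\cA_\rho$. Cut a segment of large length $n$ into a first part of length $\lfloor n/2\rfloor$, a middle part of fixed length $\ell$, and a last part. On the first and last parts choose modifications whose products $M_1$, $M_2$ satisfy $\g(M_1)/n\to\tau/2$ and $\g(M_2)/n\to\tau'/2$ in measure.

Let $W$ be the product along the middle part. By the singular value decomposition, $M_2WM_1$ has the same singular values as $D_2OD_1$. Here $D_i$ is the diagonal matrix of singular values of $M_i$, and $O=O_2WO_1$ with $O_1$, $O_2$ isometries. The matrix $O$ lies in a compact set independent of $n$. The upper left entry of $\wed^j(D_2OD_1)$ is $\Delta_j(O)\,e^{\g_j(M_1)+\g_j(M_2)}$.

Take $\ell=1$ and insert at the middle step the map given by Lemma~\ref{l.minor}(a). Then $\g(M_2WM_1)=\g(M_1)+\g(M_2)+O(1)$. So $(\tau+\tau')/2\in\cA_\rho$, and the closed set $\cA_\rho$ is convex.

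Now let $\rho=C\eta$, $k\in I_L$ and $\tau'=\tau$. The $k$-windows have positive measure. By ergodicity, if $\ell$ is large then with probability as close to $1$ as we wish the middle part contains a $k$-window and the next $2h$ points of its orbit. Lemma~\ref{l.exchange} then modifies the middle part so that $\Delta_k(O)=0$. A further insertion, given by Lemma~\ref{l.minor}(b), keeps this equality and bounds the other $\Delta_j(O)$ away from zero. For $j\ne k$ we get $\g_j(M_2WM_1)/n=\tau_j+o(1)$ as before.

The upper left entry of $\wed^k(D_2OD_1)$ vanishes. Every other entry is at most a constant, independent of $n$, times
$$
e^{\g_k(M_1)+\g_k(M_2)}\max_{i=1,2}\frac{s_{k+1}(M_i)}{s_k(M_i)}.
$$
Hence $\g_k(M_2WM_1)/n\le(\tau_{k-1}+\tau_{k+1})/2+o(1)$. The reverse inequality follows from concavity. So $\cA_\rho$ is stable under the operation of replacing $\tau_k$ by $(\tau_{k-1}+\tau_{k+1})/2$. The radius $\rho$ does not grow, because the middle part is disjoint from the other two.

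Finally let $\tau\in\cG(A,I_L)$. Among the $\sigma\in\cA_\rho$ with $\tau\le\sigma\le\bs(A)$, take one that minimizes $\sum_j\sigma_j$. Suppose $\sigma\ne\tau$, and let $k$ be the last index at which $\sigma-\tau$ is maximal. Then $k\in I_L$, and $\sigma$ is strictly concave at $k$. By the operation above and convexity, we can lower $\sigma_k$ slightly while staying in $\cA_\rho$ and above $\tau$. This contradicts minimality.
\end{proof}

\subsection{Realization by Continuous Cocycles}

\begin{prop}\label{p.real}
Given $0<\rho<\eps\le1/2$, there is $\delta>0$ with the following property. Let $P\subset\cS_d$ be a compact set that contains $\bs(A)$ and lies within $\delta$ of $\cA_\rho$. Then there is a continuous family $(A_\tau)_{\tau\in P}$ of $\eps$-perturbations of $A$ with $A_{\bs(A)}=A$ and $\bs(A_\tau)=\tau$.
\end{prop}

Lyapunov exponents are discontinuous, so it is not enough to take a limit of better and better approximations. We need a rate of convergence of $\g(B^m)/m$ that is known \emph{before} the accuracy of the next approximation is chosen. The following lemma provides it. It combines triangular form with the device of avoiding cancellations from \cite[\S5]{BB}. In this lemma and the next, it is assumed that the stated bounds keep all maps within $1/2$ of $A$.

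\begin{lemm}\label{l.concat}
For each small $\delta>0$ there is $n(\delta)$ with the following property. Suppose that $\err(B,\rho,n,\tau)<\delta$ for some $\rho\ge0$ and $n\ge n(\delta)$. Then there is a sequence $e(m)\to0$ such that, for every $\tau'\in\cS_d$ with $|\tau'-\tau|\le\delta$ and almost every $x$, some infinite $(\rho+C\delta)$-modification of $B$ at $x$ satisfies
\begin{equation}\label{e.rate}
\limsup_{N\to\infty}\frac1N\sum_{t<N}\Big|\tfrac1m\g(B_{t+m-1}\cdots B_t)-\tau'\Big|\le e(m)\quad\text{for all }m.
\end{equation}
\end{lemm}

\begin{proof}
Choose measurably modifications of length $n$, with products $M(x)$, so that $f=\g(M)/n$ satisfies $\int|f-\tau|\,d\mu<\delta$. The measure $\mu$ has finitely many ergodic components for $T^n$, which $T$ permutes cyclically. For one of them, $\mu_0$, the mean $\bar f=\int f\,d\mu_0$ is within $\delta$ of $\tau$. Almost every $x$ has an iterate $y=T^jx$, $0\le j<n$, that is typical for $\mu_0$. Leave the first $j$ maps unchanged. Cut the rest of the orbit into blocks of length $n$ starting at the points $y_i=T^{in}y$, and use the chosen modification on each block.

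Take any flag at $y_0$, and adjust the blocks successively. Suppose that the flag has been transported to $y_i$. Apply Lemma~\ref{l.minor}(a) to the orthogonal matrix that expresses a basis adapted to the flag in a singular basis of $M(y_i)$. We obtain an insertion at $y_i$, of size less than $\delta$, after which the sum of $b_{[k]}$ over the block differs from $nf_k(y_i)$ by at most a constant depending on $d$ and $\delta$. Choose $n(\delta)$ so that this constant is at most $\delta n$. A diagonal perturbation of size $C\delta$, constant along the block, then achieves
$$
\sum_{t\in\text{block }i}b_{[k]}(t)=n\big(f_k(y_i)-\bar f_k+\tau'_k\big)\quad\text{for all }k.
$$

Put $\Phi_m(y)=\max_{N\le m}\big|\sum_{l<N}(f(T^{ln}y)-\bar f)\big|$. Let $t$ belong to the $i$-th block. For every interval $J\subset[t,t+m)$ and every $k$,
$$
\Big|\sum_{s\in J}\big(b_{[k]}(s)-\tau'_k\big)\Big|\le Cn\log K+2n\Phi_m(y_i).
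$$
Since $\tau'$ is concave, $\sum_{j\in S}(\tau'_j-\tau'_{j-1})\le\tau'_k$ whenever $\#S=k$. So Lemma~\ref{l.tri} gives
$$
\big|\g(B_{t+m-1}\cdots B_t)-m\tau'\big|\le C\big(\log(Km)+n\log K+n\Phi_m(y_i)\big).
$$
By Birkhoff's theorem, \eqref{e.rate} holds with
$$
e(m)=\frac Cm\Big(\log(Km)+n\log K+n\int\Phi_m\,d\mu_0\Big).
$$
This does not depend on $\tau'$. It tends to $0$ because $\Phi_m/m\to0$ boundedly, $\mu_0$-almost everywhere.
\end{proof}

Call a continuous family of cocycles $(B_\tau)_{\tau\in P}$ \emph{based} if $B_{\bs(A)}=A$.

\begin{lemm}\label{l.glue}
Let $(B_\tau)$ be a based family such that for each $\tau\in P$ there is $n\ge n(\delta)$ with $\err(B_\tau,\rho,n,\tau)<\delta$. Then there is a sequence $e(m)\to0$ such that for every $m_0$ there is a based family $(B'_\tau)$, within $\rho+C_*\delta$ of $(B_\tau)$, with
$$
\int\Big|\tfrac1m\g\big((B'_\tau)^m(x)\big)-\tau\Big|\,d\mu\le e(m)\quad\text{for all }m\le m_0,\ \tau\in P.
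$$
Here $C_*$ depends only on $d$.
\end{lemm}

\begin{proof}
Cover $P$ by finitely many open sets on which $\tau$ and $B_\tau$ vary by less than $\delta$, and apply Lemma~\ref{l.concat} at one point of each. We get a single sequence $e'(m)\to0$ such that, for each $\tau\in P$ and almost every $x$, some $(\rho+C\delta)$-modification of $B_\tau$ satisfies \eqref{e.rate} with $\tau'=\tau$ and $e=e'$. Increasing $e'$, we may use $A$ itself when $\tau=\bs(A)$. Let $e(m)=e'(m)+1/m$.

Fix $m_0$ and a small $\gamma>0$. Cover $P$ by open sets $Q_j\ni\tau^j$, $0\le j\le l$, on which $\tau$ varies by less than $\gamma$ and $B_\tau$ by less than $\delta$. We arrange that $\tau^0=\bs(A)$ lies only in $Q_0$. Take $N>m_0/\gamma$ large. Then for $x$ in a set of measure greater than $1-\gamma$ and for every $j$, there is a modification of $B_{\tau^j}$ of length $N+m_0$ whose $N$-th averages in \eqref{e.rate}, with $\tau'=\tau^j$, are less than $e'(m)+\gamma$ for all $m\le m_0$.

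By the strong Rokhlin lemma \cite{S}, there is a tower of height $N+m_0$ and measure greater than $1-\gamma$ whose base is independent of that set. Discard the columns that start outside the set. The remaining tower has measure greater than $1-2\gamma$. Let $D_j$ be the measurable cocycle that equals the $j$-th modification on each column and equals $B_{\tau^j}$ off the tower; we take $D_0=A$. Suppose that a cocycle $D$, bounded by $2K$, agrees on each column with some $D_j$ for which $\tau\in Q_j$. Then
\begin{equation}\label{e.columns}
\int\big|\tfrac1m\g(D^m)-\tau\big|\,d\mu\le e'(m)+C\gamma\log K\quad\text{for }m\le m_0.
\end{equation}

To pass continuously from one $D_j$ to another, we switch the columns a few at a time. Let $\gamma'=\gamma/(m_0(l+1))$. Since $\mu$ is non-atomic, there is a measurable function $u:X\to[0,1-\gamma']$ that is constant on columns and uniformly distributed on the tower. Let $(\varphi_j)$ be a partition of unity subordinate to $(Q_j)$. Divide $[0,1]$ into consecutive intervals of lengths $\varphi_0(\tau),\dots,\varphi_l(\tau)$, and let $w_j(\tau,s)$ be the proportion of $[s,s+\gamma']$ that lies in the $j$-th interval. These weights are continuous and add up to $1$, and $w_j(\tau,\cdot)=0$ unless $\tau\in Q_j$. For each $\tau$, one of the weights equals $1$ unless $s$ lies in a set of length at most $l\gamma'$.

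By the theorems of Lusin and Tietze, there are a continuous $\hat u:X\to[0,1-\gamma']$ and continuous cocycles $\hat D_j$ that agree with $u$ and the $D_j$ outside a set of measure $\gamma/m_0$. Truncating radially, we keep $\hat D_j$ within $\rho+C\delta$ of $B_{\tau^j}$. Take $\hat D_0=A$, and define
$$
B'_\tau(x)=\sum_jw_j(\tau,\hat u(x))\,\hat D_j(x).
$$
This is a based family, within $\rho+C_*\delta$ of $(B_\tau)$. For each $\tau$ it agrees with a cocycle $D$ as in \eqref{e.columns} outside a set of measure $C\gamma/m_0$. So it also satisfies \eqref{e.columns}, with a larger $C$. Finally take $\gamma$ so small that $C\gamma\log K\le1/m_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.real}]
Choose a small $\delta_0$ with $\rho+2C_*\delta_0<\eps$, and put $\delta=\delta_0/2$. The constant family $B^{(0)}_\tau=A$ satisfies the hypothesis of Lemma~\ref{l.glue} with parameters $(\rho,\delta_0)$.

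Suppose that $B^{(i)}$ satisfies this hypothesis with parameters $(\rho_i,\delta_i)$, where $\rho_0=\rho$ and $\rho_i=0$ for $i\ge1$. Let $e_i$ be the sequence given by the lemma. Make the following choices, in this order:
\begin{itemize}
\item $m_i>i$ with $e_i(m_i)<2^{-i}$;
\item $\delta_{i+1}\le\delta_i/2$, so small that changing $m_i$ maps bounded by $2K$ by at most $2C_*\delta_{i+1}$ changes $\g(\text{product})/m_i$ by less than $2^{-i}$;
\item $n_{i+1}\ge\max(m_i,n(\delta_{i+1}))$ with $e_i(n_{i+1})<\delta_{i+1}$.
\end{itemize}
Let $B^{(i+1)}$ be the family given by the lemma for the scales up to $n_{i+1}$. It satisfies the hypothesis with parameters $(0,\delta_{i+1})$, so the induction continues.

The families converge uniformly to a based family $(A_\tau)$ of $\eps$-perturbations, which is within $2C_*\delta_{i+1}$ of $B^{(i+1)}$. Hence
$$
\int\big|\tfrac1{m_i}\g(A_\tau^{m_i})-\tau\big|\,d\mu\le2^{1-i}\quad\text{for all }i.
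$$
By Kingman's theorem, $\bs(A_\tau)=\tau$.
\end{proof}

\subsection{Proofs of Theorems \ref{t.main}(a) and \ref{t.convex}}

For Theorem~\ref{t.main}(a), Proposition~\ref{p.attain} gives $\cG(A,I_L)\subset\cA_\rho$ with $\rho=C\eta<\eps$. Apply Proposition~\ref{p.real} to $P=\cG(A,I_L)$.

For Theorem~\ref{t.convex}, the graph of any measurable $\eps$-perturbation lies in $\cA_\rho$ for some $\rho<\eps$. Conversely, by Proposition~\ref{p.real}, $\Sigma_\eps(A)$ contains a neighborhood in $\cS_d$ of each such $\cA_\rho$. Thus $\Sigma_\eps(A)=\bigcup_{\rho<\eps}\cA_\rho$ is open, and it is convex as an increasing union of convex sets. The open sets $\Sigma_\rho(A)$, $\rho<\eps$, increase to $\Sigma_\eps(A)$. So a compact $P\subset\Sigma_\eps(A)$ lies in some $\Sigma_\rho(A)\subset\cA_\rho$, and Proposition~\ref{p.real} gives the required family. \qed

\section{Optimality of the Bound}\label{s.sharp}

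The example has a short stretch where domination is reversed, followed by a long stretch where it is recovered just fast enough to resist perturbation.

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Let $r=\lfloor\log_2(1/(64\eps))\rfloor$ and $\ell=\lfloor r\log2/(16\eps)\rfloor$. Then $\ell\ge c\,\eps^{-1}\log\eps^{-1}$ for small $\eps$. Over an orbit of large period, let $A=\operatorname{diag}(a,1,\dots,1)$, where $a=1/2$ during the first $r$ steps, $a=1+16\eps$ during the next $\ell$ steps, and $a=2$ during the remaining ones. Then $\lambda_1>1/2$ and $\lambda_2=\dots=\lambda_d=0$.

A dominated splitting can only have index $1$, and must then be $\R e_1\oplus e_1^\perp$. For $L\le\ell$, the product of the first $L$ values of $a$ is at most $1$. So this splitting is not $L$-dominated.

Let $B$ be an $\eps$-perturbation of $A$, and let $v=(v_1,v')$ have slope $z=\|v'\|/|v_1|\le1$. One step of $B$ multiplies $|v_1|$ by at least $(1-2\eps)a$, and the new slope is at most
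$$
\frac{z+2\eps}{(1-2\eps)a}\le\frac{z+8\eps}{a}.
$$
Start with $z\le16\eps$. In the first stretch $z+16\eps$ at most doubles at each step, so $z\le2^r\cdot32\eps\le1/2$. In the second stretch the bound $z\le1/2$ is preserved. In the third, the excess of $z$ over $8\eps$ is at least halved at each step, so $z\le16\eps$ again at the end of the period. The slope therefore stays below $1$ forever, and
$$
\bs_1(B)\ge\bs_1(A)+\log(1-2\eps)\ge\bs_1(A)-4\eps .
$$
The same argument applies over the product of the periodic orbit with an irrational rotation, which gives the non-atomic examples.
\end{proof}

\begin{thebibliography}{DGWY}

\bibitem[AC]{AC} L. Arnold and N. D. Cong, Linear cocycles with simple Lyapunov spectrum are dense in $L^\infty$, \emph{Ergodic Theory Dynam. Systems} 19 (1999), 1389--1404.

\bibitem[A]{A} A. Avila, Density of positive Lyapunov exponents for $\mathrm{SL}(2,\R)$-cocycles, \emph{J. Amer. Math. Soc.} 24 (2011), 999--1014.

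\bibitem[BB]{BB} J. Bochi and C. Bonatti, Perturbation of the Lyapunov spectra of periodic orbits, \emph{Proc. London Math. Soc.} 105 (2012), 1--48; arXiv:1004.5029.

\bibitem[BG]{BG} J. Bochi and N. Gourmelon, Some characterizations of domination, \emph{Math. Z.} 263 (2009), 221--231.

\bibitem[BV]{BV} J. Bochi and M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, \emph{Ann. of Math.} 161 (2005), 1423--1485.

\bibitem[BDV]{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem[BGV]{BGV} C. Bonatti, N. Gourmelon and T. Vivier, Perturbations of the derivative along periodic orbits, \emph{Ergodic Theory Dynam. Systems} 26 (2006), 1307--1337.

\bibitem[BCF]{BCF} J. Buzzi, S. Crovisier and T. Fisher, Local perturbations of conservative $C^1$ diffeomorphisms, arXiv:1612.06914.

\bibitem[DGWY]{DGWY} L. J. D\'iaz, K. Gelfert, X. Wang and J. Yang, Lyapunov spectrum of homoclinic classes, arXiv:2604.25063.

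\bibitem[DK]{DK} P. Duarte and S. Klein, \emph{Lyapunov exponents of linear cocycles: continuity via large deviations}, Atlantis Press, 2016.

\bibitem[G]{G} N. Gourmelon, An isotopic perturbation lemma along periodic orbits, arXiv:1212.6638.

\bibitem[M]{M} R. Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of Math.} 116 (1982), 503--540.

\bibitem[S]{S} P. Shields, \emph{The theory of Bernoulli shifts}, University of Chicago Press, 1973.

\bibitem[Y]{Y} B. Yemini, Uniform gap in Lyapunov exponents and dominated splitting for linear cocycles, arXiv:2110.11301.

\end{thebibliography}

\end{document}
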